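\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}_n}
\newcommand{\So}{\mathcal{S}_n^0}
\newcommand{\HB}{\mathrm{Hol}(\B^n,\C^n)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf A short proof of Pontryagin's maximum principle\\[2mm]
for the Loewner equation on the unit ball}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}%
\footnotetext{Mathematics Subject Classification: 32H02, 30C55, 49K15}}

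\begin{abstract}
\noindent We give a short proof of Roth's variational formula and maximum
principle for the Loewner equation on the unit ball of $\C^n$. A needle
variation is written as a composition of three holomorphic maps, the outermost
of which is fixed, and both results then follow from the chain rule. The same
computation gives the value of the maximized Hamiltonian. We also show that an
optimal vector field is a support point at almost every time, using Taylor
polynomials in place of the theorem of Docquier and Grauert.
\end{abstract}

\section{Introduction}

We write $\B^n$ for the open Euclidean unit ball of $\C^n$ and $\HB$ for the
space of holomorphic maps $\B^n\to\C^n$, with the topology of locally uniform
convergence. This note concerns extremal problems for the class $\So$ of
univalent maps with parametric representation \cite{GHK,GK}. Roth \cite{R1}
showed that their solutions obey a form of Pontryagin's maximum principle. Our
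purpose is to prove his results, under the same hypotheses, in a simpler way.
Two definitions are needed to state them.

\begin{definition}
The class $\M$ consists of all $h\in\HB$ with $h(0)=0$, $dh_0=-\id$ and
$\Re\langle h(z),z\rangle\le0$ on $\B^n$. A map
$G:\B^n\times[0,\infty)\to\C^n$ is a \emph{Herglotz vector field} if it is
measurable in $t$ for each $z$ and if $G_t:=G(\cdot,t)$ lies in $\M$ for
a.e.~$t$.
\end{definition}

From Loewner theory we use only the following two textbook facts, see
\cite[Theorem 6.1.39 and Section 8.1]{GK}. They are also the starting point
of \cite{R1}.
\begin{itemize}
\item[(A)] The set $\M$ is compact in $\HB$.
\item[(B)] For each Herglotz vector field $G$ and each $z\in\B^n$, the Loewner
equation
\begin{equation}\label{eq:L}
\dot\varphi_t(z)=G(\varphi_t(z),t)\quad\text{for a.e. }t\ge0,
\qquad \varphi_0(z)=z,
\end{equation}
has exactly one locally absolutely continuous solution. The maps
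$\varphi_t=\varphi^G_t$ are univalent self-maps of $\B^n$ fixing $0$. As
$t\to\infty$, $e^t\varphi_t$ converges in $\HB$ to a univalent map $f^G$ with
$f^G(0)=0$ and $d(f^G)_0=\id$.
\end{itemize}

\begin{definition}
The class $\So$ is the set of all the maps $f^G$.
\end{definition}

Throughout, $dg$ is the matrix function $z\mapsto dg_z$, and $o(\eps)$ stands
for maps $r^\eps\in\HB$ with $r^\eps/\eps\to0$ in $\HB$ as $\eps\to0+$. The four
theorems below are due to Roth \cite[Theorems 1.3--1.6 and 4.4]{R1}.

\begin{theorem}[Variational formula]\label{thm:var}
Let $G$ be a Herglotz vector field, $f=f^G$ and $\varphi_t=\varphi^G_t$. For
all $t>0$ outside a null set depending only on $G$, and for all $h\in\M$, there
are maps $f^\eps\in\So$, $0<\eps<t$, with
$$f^\eps=f+\eps\,df\cdot[d\varphi_t]^{-1}\cdot
\big((h-G_t)\circ\varphi_t\big)+o(\eps).$$
\end{theorem}

The next three theorems share the following setting.
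\begin{itemize}
\item[(E)] The map $F\in\So$ maximizes $\Re\Phi$ over $\So$, where the
functional $\Phi$ has complex derivative $L$ at $F$
(Definition~\ref{def:der}). Further, $G$ is any Herglotz vector field with
$f^G=F$, $\varphi_t=\varphi^G_t$, and
$$L_t(h):=L\big(dF\cdot[d\varphi_t]^{-1}\cdot(h\circ\varphi_t)\big),
\qquad h\in\HB,\ t\ge0.$$
\end{itemize}

\begin{theorem}[Maximum principle]\label{thm:pmp}
Assume {\rm(E)}. Then, for a.e.~$t\ge0$,
$$\Re L_t(G_t)=\max_{h\in\M}\Re L_t(h).$$
\end{theorem}

A point of $\M$ is a \emph{support point} if it maximizes over $\M$ the real
part of a continuous linear functional that is not constant on $\M$.

\begin{theorem}\label{thm:supp}
Assume {\rm(E)}, with $L$ nonconstant on $\So$. Then $G_t$ is a support point
of $\M$ for a.e.~$t\ge0$.
\end{theorem}

\begin{theorem}\label{thm:ham}
Assume {\rm(E)}. Then $\max_{h\in\M}\Re L_t(h)=-\Re L(F)$ for every $t\ge0$. In
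particular, $\max_{h\in\M}\Re L(dF\cdot h)=-\Re L(F)$.
\end{theorem}

For $n=1$ the last identity goes back to Pommerenke \cite[p.~185]{Pom}; the
history of the maximum principle in one variable is described in \cite{R2}. In
higher dimensions the later accounts \cite{BR,R2,S2} rely on the proof in
\cite{R1}, and we know of no other. The variations of Bracci, Graham, Hamada
and Kohr \cite{BGHK} require an additional hypothesis on the Loewner chain.

In \cite{R1}, $G$ is replaced by $h$ on $(t-\eps,t)$ and the perturbation is
transported by the linearized equation. Most of the work lies in Gronwall
estimates which control the error up to time $\infty$. Our observation is that
the whole evolution after time $t$, including the passage to the limit, is a
single holomorphic map $f_t$ which does not depend on $\eps$. So there is no
error to transport. If $(\psi_s)$ is the flow of $h$, we differentiate
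\begin{equation}\label{eq:family}
f^\eps_{a,b}:=e^{(a-b)\eps}\,f_t\circ\psi_{a\eps}\circ\varphi_{t-b\eps},
\qquad a,b\in\{0,1\},
\end{equation}
at $\eps=0$. Here $a=1$ inserts a short piece of the flow of $h$, and $b=1$
deletes a short piece of $G$. Doing both is Roth's variation and proves
Theorems \ref{thm:var} and \ref{thm:pmp}. Doing each separately proves
Theorem~\ref{thm:ham}, with no need to differentiate the maximum in $t$ or to
find its limit at infinity. For Theorem~\ref{thm:supp}, \cite{R1} uses the
Runge property of $\varphi_t(\B^n)$, which Arosio, Bracci and Wold \cite{ABW}
derived from a theorem of Docquier and Grauert \cite{DG}. We prove the
required approximation directly.

The ingredients of \eqref{eq:family} are known. The invariance of $\So$ under
composition (Lemma~\ref{lem:comp}) underlies the Loewner variation of Pell
\cite{Pell} in one variable, and its use in several variables by Graham,
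Hamada, G.~Kohr and M.~Kohr \cite{GHKK} and by Schlei{\ss}inger \cite{S1,S2}.
Schippers \cite{Schi} treats the Loewner equation in the disk from the point of
view of composition. In control theory it is standard to write variations as
compositions of flows \cite{AS}, and to vary the duration of a control in order
to evaluate the Hamiltonian \cite{PBGM}. What we add is that these devices make
the estimates of \cite{R1} unnecessary.

Section~\ref{sec:2} expands the two inner maps in \eqref{eq:family}.
Section~\ref{sec:3} applies the outer map and proves Theorem~\ref{thm:var}.
Section~\ref{sec:4} contains the proofs of Theorems
\ref{thm:pmp}--\ref{thm:ham}.

\section{Variations of the Loewner flow}\label{sec:2}

For $0<r<1$ put $\B_r:=r\B^n$ and $\|g\|_r:=\max_{\|z\|\le r}\|g(z)\|$. By (A)
there is $C_r\ge1$ such that every $h\in\M$ is bounded by $C_r$ and is
$C_r$-Lipschitz on $\overline\B_r$.

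Fix a Herglotz vector field $G$ and write $\varphi_t=\varphi^G_t$. For
$0\le s\le t$ let $\varphi_{s,t}$ be the solution of \eqref{eq:L} for the
shifted field $G(\cdot,s+\cdot)$, taken at time $t-s$. Uniqueness gives
$\varphi_t=\varphi_{s,t}\circ\varphi_s$. By the Schwarz lemma all these maps
send $\overline\B_r$ into itself, so integration of \eqref{eq:L} yields
\begin{equation}\label{eq:lip}
\|\varphi_t-\varphi_s\|_r\le\|\varphi_{s,t}-\id\|_r\le C_r(t-s).
\end{equation}

\begin{definition}\label{def:reg}
A time $t>0$ is \emph{regular} for $G$ if $G_t\in\M$ and
$$\varphi_{t-\eps}=\varphi_t-\eps\,G_t\circ\varphi_t+o(\eps).$$
\end{definition}

\begin{lemma}\label{lem:reg}
Almost every $t>0$ is regular.
\end{lemma}

\begin{proof}
We use the usual normal family argument (compare \cite[Lemma 2.2]{R1}). Let
$D\subset\B^n$ be countable and dense. For a.e.~$t$ we have $G_t\in\M$, and
\eqref{eq:L} holds at time $t$ for all $z\in D$. For such $t$ the holomorphic
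maps $(\varphi_t-\varphi_{t-\eps})/\eps$ converge on $D$ to
$G_t\circ\varphi_t$. They are locally uniformly bounded by \eqref{eq:lip}, so
by Vitali's theorem they converge in $\HB$ to the same limit.
\end{proof}

For $h\in\M$, the \emph{flow} $(\psi_s)_{s\ge0}$ of $h$ is the solution of
\eqref{eq:L} for the Herglotz vector field $(z,t)\mapsto h(z)$.

\begin{lemma}\label{lem:inner}
If $t$ is regular, $(\psi_s)$ is the flow of $h\in\M$ and $a,b\in\{0,1\}$, then
$$\psi_{a\eps}\circ\varphi_{t-b\eps}
=\varphi_t+\eps\,(ah-bG_t)\circ\varphi_t+o(\eps).$$
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, applied to $(\psi_s)$, we have
$\psi_\eps=\id+\int_0^\eps h\circ\psi_s\,ds=\id+\eps h+o(\eps)$. Since
$\varphi_{t-b\eps}$ maps each $\overline\B_r$ into itself, it follows that
$$\psi_{a\eps}\circ\varphi_{t-b\eps}
=\varphi_{t-b\eps}+a\eps\,h\circ\varphi_{t-b\eps}+o(\eps).$$
On the right, $\varphi_{t-b\eps}=\varphi_t-b\eps\,G_t\circ\varphi_t+o(\eps)$
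and $h\circ\varphi_{t-b\eps}\to h\circ\varphi_t$.
\end{proof}

\section{Variations in $\So$ by composition}\label{sec:3}

The next lemma is known \cite{GHKK,S1,S2}. We include its proof.

\begin{lemma}\label{lem:comp}
Let $G$ be a Herglotz vector field and $t\ge0$.
\begin{itemize}
\item[\rm(a)] If $g\in\So$, then $e^tg\circ\varphi^G_t\in\So$.
\item[\rm(b)] There is a map $f_t$ with $e^{-t}f_t\in\So$ and
$f^G=f_t\circ\varphi^G_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a Herglotz vector field $K$, define another one by $H_s:=G_s$ for $s<t$
and $H_s:=K_{s-t}$ for $s\ge t$. By uniqueness,
$\varphi^H_{t+s}=\varphi^K_s\circ\varphi^G_t$. Multiply by $e^{t+s}$ and let
$s\to\infty$ to get
$$f^H=e^tf^K\circ\varphi^G_t.$$
This proves (a). For (b) take $K=G(\cdot,t+\cdot)$, so that $H=G$, and put
$f_t:=e^tf^K$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $f=f^G$, let $t$ be regular for $G$, let $h\in\M$ and $a,b\in\{0,1\}$. Then
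the maps $f^\eps_{a,b}$ in \eqref{eq:family} belong to $\So$ for $0<\eps<t$, and
$$f^\eps_{a,b}=f+\eps\Big[(a-b)f+df\cdot[d\varphi_t]^{-1}\cdot
\big((ah-bG_t)\circ\varphi_t\big)\Big]+o(\eps).$$
\end{theorem}

\begin{proof}
Start from $e^{-t}f_t\in\So$ and apply Lemma~\ref{lem:comp}(a) twice, first
with $\psi_{a\eps}$ and then with $\varphi_{t-b\eps}$. This gives
$f^\eps_{a,b}\in\So$.

The fixed holomorphic map $f_t$ has bounded second derivatives on
$\overline\B_r$, and both $\varphi_t$ and $\psi_{a\eps}\circ\varphi_{t-b\eps}$
map this ball into itself. Hence Lemma~\ref{lem:inner} and Taylor's formula give
$$f_t\circ\psi_{a\eps}\circ\varphi_{t-b\eps}
=f_t\circ\varphi_t+\eps\,\big((df_t)\circ\varphi_t\big)\cdot
\big((ah-bG_t)\circ\varphi_t\big)+o(\eps).$$
Here $f_t\circ\varphi_t=f$, and so
$(df_t)\circ\varphi_t=df\cdot[d\varphi_t]^{-1}$ by the chain rule. It remains
to multiply by $e^{(a-b)\eps}=1+(a-b)\eps+O(\eps^2)$.
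\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Take $a=b=1$ in Theorem~\ref{thm:family} and use Lemma~\ref{lem:reg}.
\end{proof}

\section{Extremal problems}\label{sec:4}

As in \cite{R1}, differentiability is meant in the sense of Hamilton
\cite{Ham}.

\begin{definition}\label{def:der}
A complex-valued functional $\Phi$ has \emph{complex derivative} $L$ at $F$ if
it is defined and continuous on an open neighborhood $V$ of $F$ in $\HB$, if
$$\Lambda(f;v):=\lim_{\C\ni\delta\to0}\frac{\Phi(f+\delta v)-\Phi(f)}{\delta}$$
exists and is continuous on $V\times\HB$, and if $L=\Lambda(F;\cdot)$.
\end{definition}

Such an $L$ is a continuous linear functional \cite[pp.~76--77]{Ham}. If
$v_\eps\to v$ in $\HB$ as $\eps\to0+$, then the fundamental theorem of calculus
and the continuity of $\Lambda$ at $(F,v)$ give
\begin{equation}\label{eq:chain}
\frac{\Phi(F+\eps v_\eps)-\Phi(F)}{\eps}
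=\int_0^1\Lambda(F+\sigma\eps v_\eps;v_\eps)\,d\sigma\longrightarrow L(v).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pmp}]
Let $t$ be regular and $h\in\M$, and apply Theorem~\ref{thm:family} to $f=F$.
Since $\Re\Phi(f^\eps_{a,b})\le\Re\Phi(F)$, we obtain from \eqref{eq:chain} that
\begin{equation}\label{eq:ineq}
\Re\big[(a-b)L(F)+aL_t(h)-bL_t(G_t)\big]\le0,\qquad a,b\in\{0,1\}.
\end{equation}
For $a=b=1$ this reads $\Re L_t(h)\le\Re L_t(G_t)$. As $G_t\in\M$, the theorem
follows from Lemma~\ref{lem:reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
The cases $(a,b)=(1,0)$ and $(0,1)$ of \eqref{eq:ineq} say that
$$\Re L_t(h)\le-\Re L(F)\le\Re L_t(G_t),\qquad h\in\M.$$
Thus $m(t):=\max_{h\in\M}\Re L_t(h)$ equals $-\Re L(F)$ at all regular times,
and these are dense in $[0,\infty)$. By \eqref{eq:lip}, $\varphi_t$ depends
continuously on $t$ for locally uniform convergence, and hence so does
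$[d\varphi_t]^{-1}$. Therefore $(t,h)\mapsto L_t(h)$ is continuous. Since $\M$
is compact, $m$ is continuous, and so $m\equiv-\Re L(F)$.
\end{proof}

For Theorem~\ref{thm:supp} we must show that $L_t$ is not constant on $\M$. Put
$$X:=\{g\in\HB:\ g(0)=0,\ dg_0=0\}.$$
The following lemma replaces the Runge property. It uses approximation in small
steps, the familiar idea behind Runge theorems such as \cite{DG}. In our
situation the Schwarz lemma reduces each step to a Taylor expansion on a ball.

\begin{lemma}\label{lem:approx}
Let $G$ be a Herglotz vector field, $t\ge0$, and let $\ell$ be a continuous
linear functional on $\HB$. If $\ell(P\circ\varphi^G_t)=0$ for all polynomial
maps $P\in X$, then $\ell$ vanishes on $X$.
\end{lemma}

\begin{proof}
By continuity there are $r\in(0,1)$ and $C>0$ with $|\ell(g)|\le C\|g\|_r$ for
all $g$. Fix $r<\rho<R<1$ and put $\delta:=(R-\rho)/C_R$.

Let $0\le s\le u\le s+\delta$. By \eqref{eq:lip}, $\varphi_{s,u}$ moves each
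point of $\partial\B_R$ by at most $R-\rho$. So the boundary of the domain
$\varphi_{s,u}(\B_R)$ does not meet $\B_\rho$. This domain contains $0$, and
hence all of $\B_\rho$. For $g\in X$ the map $g\circ\varphi_{s,u}^{-1}$ is
therefore holomorphic on $\B_\rho$. Its Taylor polynomials $P_k$ at $0$ lie in
$X$ and converge to it uniformly on $\overline\B_r$. Since
$\varphi_u(\overline\B_r)\subseteq\overline\B_r$ and
$\varphi_{s,u}^{-1}\circ\varphi_u=\varphi_s$, we get
$$\|P_k\circ\varphi_u-g\circ\varphi_s\|_r\to0.$$
Consequently, if $\ell(P\circ\varphi_u)=0$ for all polynomial maps $P\in X$,
then $\ell(g\circ\varphi_s)=0$ for all $g\in X$. Finitely many such steps lead
from time $t$ to time $0$, where $\varphi_0=\id$.
\end{proof}

The rest of the argument follows \cite[Proposition 4.6]{R1}; see also
\cite{S1}.

\begin{proposition}\label{prop:nonconst}
Assume {\rm(E)}. If $L_t$ is constant on $\M$ for some $t\ge0$, then $L$ is
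constant on $\So$.
\end{proposition}

\begin{proof}
A polynomial map $P\in X$ satisfies $\|P(z)\|\le c\|z\|$ on $\B^n$ for some
$c>0$. Both $-\id$ and $-\id+P/c$ then lie in $\M$, so $L_t(P)=0$. Let
$A:=dF\cdot[d\varphi_t]^{-1}$. Lemma~\ref{lem:approx}, applied to
$\ell(g):=L(A\cdot g)$, shows that $L$ vanishes on $A\cdot X$. The matrix
function $A$ is holomorphic and everywhere invertible, so $A\cdot X=X$. Since
$f-\id\in X$ for every $f\in\So$, we conclude that $L(f)=L(\id)$ on $\So$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
At each regular time, $G_t$ maximizes $\Re L_t$ over $\M$ by \eqref{eq:ineq},
and $L_t$ is not constant on $\M$ by Proposition~\ref{prop:nonconst}.
\end{proof}

\begin{remark}
The versions in \cite[Theorems 4.4 and 4.8]{R1} allow a finite time horizon
and specify the exceptional times. Both refinements are covered by the proofs
above.

(a) If $F=e^\tau\varphi^G_\tau$ with $\tau<\infty$, redefine $G_t:=-\id$ for
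$t>\tau$. Then $F=f^G$, while $\varphi_t$, $L_t$ and the regularity of $t$ are
unchanged for $t\le\tau$.

(b) Theorems \ref{thm:var}--\ref{thm:supp} were proved at every regular time.
The times used in \cite{R1} satisfy
$\eps^{-1}\int_{t-\eps}^tG_s\,ds\to G_t$ in $\HB$. Any such $t$ is regular in
the sense of Definition~\ref{def:reg}. Indeed, these averages lie in the closed
set $\M$, and \eqref{eq:L} and \eqref{eq:lip} give
$$\Big\|\varphi_t-\varphi_{t-\eps}-\int_{t-\eps}^tG_s\circ\varphi_t\,ds\Big\|_r
\le C_r^2\eps^2.$$
\end{remark}

\end{document}
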